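# The largest current that an ac drive can produce through polaron pairs: Relation to organic magnetoresistance

Claude

*Autonomous unpublished manuscript*

**Abstract.** A resonant ac drive raises the current through a bipolar organic device by releasing electron-hole pairs from triplet traps. We find the ceiling of this effect for all waveforms and all recombination times. Let the singlet decay with time $\tau$ and be coupled to the triplets with strength $\delta_0$. Without disassembly, no drive makes the mean lifetime of a pair shorter than $2\tau+9/(8\delta_0^2\tau)$, and a monochromatic drive with Rabi frequency $\sqrt{2/3}\,\delta_0$ and detuning $\delta_0/\sqrt3$ attains this value. For a finite disassembly time $\tau_D$ we give a bound that is sharp within a factor $1+\tau/\tau_D$. For a monochromatic drive we prove that the current has at most one maximum versus amplitude, and we find exactly when it exists. After averaging over hyperfine fields, the best amplitude falls as $(\ln\tau_D)^{-1/2}$ rather than as a power. A drive of fixed frequency then misses the ceiling, while broadband noise attains it asymptotically for the whole ensemble.

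## I. Introduction

The response of organic semiconductors to weak magnetic fields was traced in Ref. [1] to polaron pairs. These form in the states $S$, $T_0$, $T_+$, $T_-$ with equal probabilities, but recombine from $S$. Triplets therefore accumulate, and magnetic resonance, which redistributes them, speeds up recombination [2]. This was observed in organic diodes [3]. A strong drive was predicted [4] and found [5] to have the opposite effect, because it creates a new long-lived mode. The current thus passes through a maximum as the drive grows.

The theory of this maximum has been developed in two limits. Slow recombination was treated in Refs. [4,6]. Fast recombination was treated by Raikh [7], who added the inverse widths of the four modes and obtained the lifetime

$$
\frac{\tau}{4}+\frac{1}{4\delta_0^2\tau}\left[\frac{4\delta^2}{\Omega^2}+\frac{\Omega^2}{\delta^2}+5\right]. \tag{1}
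$$

Here $\Omega$ is the Rabi frequency, and $\delta$ and $\delta_0$ are half the sum and half the difference of the detunings of the partners. Driving beyond the rotating wave approximation was studied in Ref. [8]. The Liouville equation of a single monochromatically driven pair has also been solved directly [9,10].

Each of these works fixes the waveform. Shaped drives have been approached through optimal control [11,12] and through computed global bounds for given control problems [13]. The closest analytical bound known to us is Eq. (29) of Ref. [6], derived for a monochromatic drive and slow recombination. It does not involve the hyperfine field, and so misses the bottleneck that dominates Eq. (1).

In the present paper we ask how large a current *any* drive can produce. Section III gives the answer for a single pair. Sections IV and V replace Eq. (1) by exact expressions and prove that the maximum is unique. Section VI answers the question for a disordered ensemble.

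## II. Transport model

We use the cyclic model of Refs. [4,7]. A pair is assembled, with unpolarized spins, in a mean time $\tau_D$. It then recombines from $S$, whose amplitude decays as $e^{-t/\tau}$, or is disassembled at the spin-independent rate $1/\tau_D$. If $\mathcal T$ is its mean lifetime, the current is

$$
I=\frac1{\tau_D+\mathcal T}. \tag{2}
$$

The recombination yield is $1-\mathcal T/\tau_D$. Both quantities are largest when $\mathcal T$ is smallest.

We write $P=|S\rangle\langle S|$, $Q=1-P$, and

$$
g=\frac1\tau,\quad \kappa=\frac1{\tau_D},\quad \mu=\kappa+g,\quad \nu=\kappa+2g,\quad \Sigma=2\kappa+g .
$$

Pairs injected at unit rate are described by the density matrix obeying

$$
\dot\rho=-i[H(t),\rho]-\mathcal D\rho+\tfrac14,\qquad \mathcal D\rho=g\{P,\rho\}+\kappa\rho . \tag{3}
$$

The operator $\mathcal D$ multiplies the singlet element of $\rho$ by $\nu$, the singlet-triplet elements by $\mu$, and the triplet block by $\kappa$.

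The lifetime, averaged over the moment of birth, is $\mathcal T=\overline{\operatorname{Tr}\rho}$, where the bar denotes the long-time average. If the averages do not converge for some aperiodic drive, our statements apply along any sequence of time windows on which they do. Since $\operatorname{Tr}\rho\le\tau_D$, the time derivatives of $\rho$ and $\operatorname{Tr}\rho^2$ average to zero.

In a strong static field and in the rotating wave approximation,

$$
H=\delta_0(S_e^z-S_h^z)+\delta S^z+\Omega_x(t)S^x+\Omega_y(t)S^y, \tag{4}
$$

where $\mathbf S=\mathbf S_e+\mathbf S_h$. For a monochromatic drive, $\Omega_x=\Omega$ and $\Omega_y=0$. We then use the basis

$$
|0\rangle=S,\quad |1\rangle=T_0,\quad |2\rangle=\frac{T_++T_-}{\sqrt2},\quad |3\rangle=\frac{T_+-T_-}{\sqrt2},
$$

in which the pair is a four-site chain with a sink at one end:

$$
H=\Lambda+\Lambda^\dagger,\qquad \Lambda=\delta_0|0\rangle\langle1|+\Omega|1\rangle\langle2|+\delta|2\rangle\langle3| . \tag{5}
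$$

## III. Spin dynamics with an arbitrary drive

### A. Lower bound on the lifetime

In this subsection $H(t)$ is any Hermitian operator. We use only its mean-square singlet-triplet coupling,

$$
a^2=\overline{\|\mathbf a\|^2},\qquad \mathbf a(t)=QH(t)|S\rangle .
$$

For Eq. (4), $a=|\delta_0|$ whatever the drive. Ideal pulses and white noise are included, since a common rotation of the two spins commutes with $P$ and can be removed by a change of frame that preserves $a$.

Let $\mathbf v=Q\rho|S\rangle$. The mean singlet population, triplet population, and triplet-to-singlet flux are

$$
s=\overline{\rho_{SS}},\qquad n=\overline{\operatorname{Tr}Q\rho},\qquad j=2\,\overline{\operatorname{Im}\mathbf a^\dagger\mathbf v}.
$$

Taking the trace of Eq. (3) with $P$ and with $Q$ gives

$$
\nu s=\tfrac14+j,\qquad \kappa n=\tfrac34-j. \tag{6}
$$

A third relation comes from the purity. The Hamiltonian does not change $\operatorname{Tr}\rho^2$, so the trace of Eq. (3) with $\rho$ gives

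$$
\overline{\operatorname{Tr}\rho\mathcal D\rho}=\tfrac14(s+n). \tag{7}
$$

Substitute $\rho=sP+\frac n3Q+\rho'$. The cross terms average to zero. With the imbalance $d=n/3-s$, Eqs. (6) and (7) yield

$$
W\equiv\overline{\operatorname{Tr}\rho'\mathcal D\rho'}
=s\left(\tfrac14-\nu s\right)+\tfrac n3\left(\tfrac34-\kappa n\right)=jd. \tag{8}
$$

Every matrix element of $\rho'$ contributes a nonnegative term to $W$. Keeping only the singlet-triplet elements gives $W\ge2\mu\overline{\|\mathbf v\|^2}$. The Cauchy-Schwarz inequality gives $j^2\le4a^2\overline{\|\mathbf v\|^2}$. Therefore

$$
j^2\le k_*\,jd,\qquad k_*=\frac{2a^2}{\mu}. \tag{9}
$$

By Eq. (6), $j\le0$ implies $d>0$, so $j<0$ would contradict Eq. (9). If $j>0$, Eq. (9) gives $d\ge j/k_*$. In all cases the effective rate $k=j/d$ is well defined and satisfies $0\le k\le k_*$.

Solving Eq. (6) together with $j=kd$, we find

$$
\mathcal T=\Theta(k),\qquad
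\Theta(k)=\frac2\Sigma+\frac{9g^2}{2\Sigma\,(3\kappa\nu+2\Sigma k)} . \tag{10}
$$

The function $\Theta$ is decreasing. Hence, **for every drive and all $\tau$ and $\tau_D$,**

$$
\boxed{\;\mathcal T\ \ge\ \mathcal T_*\equiv\frac2\Sigma+\frac{9g^2\mu}{2\Sigma\,(3\kappa\mu\nu+4\Sigma a^2)}\;} \tag{11}
$$

The first term is the bound of Ref. [6]. The second accounts for the finite singlet-triplet coupling, and it dominates for fast recombination. Removing disassembly can only lengthen the lifetime, so for $\tau_D=\infty$

$$
\mathcal T\ge2\tau+\frac9{8a^2\tau}. \tag{12}
$$

### B. A drive that attains the bound

Choose the amplitude and frequency of a monochromatic drive so that

$$
\delta_0^2:\Omega^2:\delta^2=3:2:1 . \tag{13}
$$

The chain (5) is then a truncated harmonic oscillator, with

$$
[\Lambda,\Lambda^\dagger]=\operatorname{diag}\left(\delta_0^2,\ \Omega^2-\delta_0^2,\ \delta^2-\Omega^2,\ -\delta^2\right)=\delta_0^2\left(P-\tfrac13Q\right).
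$$

The operator $\Pi=i(\Lambda-\Lambda^\dagger)$ has zero diagonal and satisfies $i[H,\Pi]=2\delta_0^2(P-Q/3)$. The trace of the stationary Eq. (3) with $\Pi$ therefore gives

$$
-2\delta_0^2d=\operatorname{Tr}\Pi\mathcal D\rho' .
$$

Also, $\operatorname{Tr}\Pi\mathcal D\Pi=2\mu\delta_0^2+2\kappa(\Omega^2+\delta^2)=2\Sigma\delta_0^2$. We apply the Cauchy-Schwarz inequality to the positive form $\operatorname{Tr}X\mathcal DY$ and use Eq. (8):

$$
4\delta_0^4d^2\le2\Sigma\delta_0^2\,jd .
$$

Thus $k\ge2\delta_0^2/\Sigma=k_*\mu/\Sigma$. Since $k\Theta(k)$ increases with $k$, and $\Sigma/\mu\le1+\tau/\tau_D$, the drive (13) gives

$$
\mathcal T_*\le\mathcal T\le\left(1+\frac\tau{\tau_D}\right)\mathcal T_* . \tag{14}
$$

In particular, Eq. (12) is the exact minimum over all waveforms. For a single pair, modulating the drive can improve on the choice (13) by at most the factor $1+\tau/\tau_D$.

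## IV. Spin dynamics with a monochromatic drive

### A. Exact lifetime

We claim no priority for the solvability of this case (see Refs. [9,10], with which we have not compared our expressions term by term). We need the solution in two particular forms, one for locating the maximum and one for averaging. Define

$$
\begin{gathered}
A=\delta_0^2,\quad x=\Omega^2,\quad C=\delta^2,\quad h=x+C,\quad M=\kappa\mu,\quad E=A+M,\\
\eta=h+\kappa^2/4,\qquad \zeta=4C+\kappa^2,\qquad y=(\mu h+\kappa E)/\Sigma,\\
U=\kappa\nu\eta+A\zeta,\qquad R=(h-E)^2+\Sigma^2h,\qquad V=MR+\Sigma^2Ax .
\end{gathered}
$$

Let $\rho_S$ be the stationary solution of Eq. (3) with the source $\frac14$ replaced by $P$, and let $Z=\langle S|\rho_S|S\rangle$. The unit matrix is stationary for the source $\kappa+2gP$, so $4\kappa\rho+2g\rho_S=1$. The trace of the equation for $\rho_S$ reads $\kappa\operatorname{Tr}\rho_S+2gZ=1$. Hence

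$$
\mathcal T=\frac1\kappa-\frac g{2\kappa^2}(1-2gZ),\qquad
Z=\int_0^\infty\! dt\,e^{-\kappa t}\left|\langle S|e^{-iHt-gPt}|S\rangle\right|^2 . \tag{15}
$$

For the chain (5), the Laplace transform of this amplitude is $z(z^2+h)/p(z)$, where

$$
p(z)=z(z+g)(z^2+h)+A(z^2+C).
$$

Write $\tilde p(z)=p(z+\kappa/2)=z^4+\Sigma z^3+c_2z^2+c_1z+c_0$. Expansion gives

$$
c_2=\tfrac32M+A+h,\quad c_1=\Sigma\left(y-\tfrac{\kappa^2}4\right),\quad c_0=\tfrac U4,\quad c_1c_2\Sigma-c_1^2-c_0\Sigma^2=V .
$$

By Parseval's theorem $Z=\mathcal F[N]$, where

$$
\mathcal F[f]=\int\frac{d\epsilon}{2\pi}\frac{f(\epsilon^2)}{|\tilde p(i\epsilon)|^2},\qquad
N(u)=\left(u+\tfrac{\kappa^2}4\right)\left[\left(u+\tfrac{\kappa^2}4-h\right)^2+\kappa^2h\right].
$$

Such integrals are standard in control theory. For a polynomial $f$ of degree at most three, with coefficient $f_3$ of $u^3$,

$$
2\mathcal F[f]=\frac{f_3}\Sigma+\frac{f(0)}{c_0c_1}+\frac{\Sigma^2f(c_1/\Sigma)}{c_1V}. \tag{16}
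$$

To check this, write $\tilde p(i\epsilon)=e(\epsilon^2)+i\epsilon\,o(\epsilon^2)$, with $e=u^2-c_2u+c_0$ and $o=c_1-\Sigma u$. All zeros of $\tilde p$ lie in the left half-plane. Hence $\int\frac{d\epsilon}{2\pi}(i\epsilon)^l/\tilde p(i\epsilon)$ vanishes for $l=0,1,2$ and has principal value $\frac12$ for $l=3$. This means

$$
\mathcal F[e]=\mathcal F[uo]=\mathcal F[ue]=0,\qquad \mathcal F[u^2o]=-\tfrac12 .
$$

Equation (16) reproduces these four values, because $e(c_1/\Sigma)=-V/\Sigma^2$. The four polynomials span all cubics, since $e$ and $uo$ have no common root.

Inserting $N(0)=\kappa^2\eta^2/4$ and $N(c_1/\Sigma)=\kappa^2yR/\Sigma^2$, we obtain the first form:

$$
\mathcal T=\frac2\Sigma+\frac{g^2}{2c_1}\left[\frac{\eta^2}U+\frac{yR}V\right]. \tag{17}
$$

For the second form, put $Y=(2\mu+\kappa)(Mh+\kappa^2E)+4\Sigma AC$. In Eq. (17) substitute $\eta=(U-A\zeta)/\kappa\nu$ for one factor $\eta$, and $R=(V-\Sigma^2Ax)/M$. Then use, in turn, the identities

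$$
\frac\eta{\kappa\nu}+\frac yM=\frac{3c_1}{\kappa\nu\Sigma}-\frac A{\mu\nu},\qquad
\frac U{\mu\nu}+\frac{\zeta\eta}{\kappa\nu}=\frac{\kappa^2x}M+\frac{\zeta c_1}{M\nu},\qquad
\kappa^2V+\Sigma^2yU=c_1Y .
$$

The factor $c_1$ cancels, leaving

$$
\mathcal T=\frac3{4\kappa}+\frac1{4\nu}-\frac{g^2A}{2M}\,G(x),\qquad
G(x)=\frac1U\left[\frac\zeta\nu+\frac{xY}V\right]. \tag{18}
$$

### B. Existence and uniqueness of the maximum

Let $\delta_0\neq0$. The current increases with $G$. With $f(x)=Y/V$, and since $U=\zeta(A+\kappa\nu/4)+\kappa\nu x$,

$$
G(x)-G(0)=\frac xU\,[f(x)-f_*],\qquad f_*=\frac{4\kappa}{\kappa\nu+4A}. \tag{19}
$$

We first show that $f$ is strictly decreasing. Write $Y=Y_1x+Y_0$ and $V=Mx^2+V_1x+V_0$, where

$$
V_1=(\kappa^2+\mu^2)E+2MC,\qquad V_0=M\left[(C-E)^2+\Sigma^2C\right].
$$

All these coefficients are positive, so it suffices that $V_1Y_0/Y_1>V_0$. This follows from $Y_0/Y_1\ge C+\kappa E/\mu$ and

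$$
\left(C+\frac{\kappa E}\mu\right)V_1-V_0=MC^2+\frac{\kappa^3E^2}\mu+C\left(\Sigma^2A+2\kappa^2E\right)>0 .
$$

Since $x/U$ is increasing, Eq. (19) shows that $G'(x)<0$ at every $x>0$ where $f(x)\le f_*$. If $f(0)\le f_*$, the current therefore decreases for all $\Omega$.

If $f(0)>f_*$, then $G$ exceeds $G(0)$ on a single finite interval $(0,x_1)$, because $f\to0$ at infinity. It has a global maximum in that interval and decreases beyond $x_1$. For a level $\lambda>G(0)$, the equation $G=\lambda$ reads

$$
\lambda UV-\zeta V/\nu-xY=0 .
$$

This cubic has positive leading and constant coefficients. It therefore has a negative root, and at most two positive roots counted with multiplicity. A second stationary point in $(0,x_1)$ would give a double root, together with another root at or on the far side of the maximum. Thus the maximum is the only stationary point.

The sign of $f(0)-f_*$ is fixed by the factorization

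$$
(\kappa\nu+4A)Y_0-4\kappa V_0=\zeta\left[E(4\Sigma A-\kappa^3)-\kappa^2\mu C\right].
$$

We conclude that **the current has exactly one maximum at $\Omega>0$ if**

$$
(\delta_0^2+\kappa\mu)\,(4\Sigma\delta_0^2-\kappa^3)>\kappa^2\mu\,\delta^2, \tag{20}
$$

**and decreases monotonically otherwise.** For $\tau\ll\tau_D$ and $\delta_0^2\tau\tau_D\ll1$, the condition reduces to $4\delta_0^2\tau_D>\tau(\delta^2+\tau_D^{-2})$. The maximum predicted by Eq. (1) is therefore absent for sufficiently symmetric pairs.

## V. Incorporating exchange and dipolar coupling

These interactions do not change $a$, so Eq. (11) already covers them. For $\tau_D=\infty$ we can also find their effect exactly. Exchange and the secular dipolar coupling add to Eq. (5) the diagonal $(J,0,D,D)$, where $J$ is the $S$–$T_0$ splitting.

Let $\delta_0\Omega\delta\ne0$. Then no eigenvector of $H$ is orthogonal to $S$, so all modes decay and a stationary $\rho$ exists. Equation (7) becomes $\mathcal T=8g\|\rho|S\rangle\|^2$. Write $\rho|S\rangle=(\tau\mathbf r+i\mathbf q)/8$ with real $\mathbf r$ and $\mathbf q$, where $q_0=0$. Then

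$$
\mathcal T=\frac\tau8|\mathbf r|^2+\frac1{8\tau}|\mathbf q|^2 . \tag{21}
$$

Take the trace of Eq. (3) with powers of $H$, and with powers of its triplet block $H_T$. This gives two triangular systems,

$$
\langle0|H^l|\mathbf r\rangle=\operatorname{Tr}H^l\quad(l=0,\dots,3),\qquad
\delta_0\langle1|H_T^l|\mathbf q\rangle=\operatorname{Tr}H_T^l\quad(l=0,1,2).
$$

Their solutions are

$$
\begin{aligned}
\mathbf r&=\left(4,\ \frac{2D-3J}{\delta_0},\ \frac{2[\Omega^2+\delta^2-\delta_0^2+D(D-J)]}{\delta_0\Omega},\ \frac{\Omega^2(J-D)+2\delta^2(2D-J)}{\delta_0\Omega\delta}\right),\\
\mathbf q&=\left(0,\ \frac3{\delta_0},\ \frac{2D}{\delta_0\Omega},\ \frac{2\delta^2-\Omega^2}{\delta_0\Omega\delta}\right).
\end{aligned}
$$

The lifetime is thus exactly the sum of its slow- and fast-recombination asymptotes. A similar splitting occurs in quantum walks under random probing [14]. The components $r_0$ and $q_1$ alone give the bound (12), and the rest vanish only for $J=D=0$ and the drive (13).

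For $D=0$,

$$
\mathcal T=2\tau+\frac{\tau(\Omega^2+\delta^2-\delta_0^2)^2}{2\delta_0^2\Omega^2}
+\frac{1+J^2\tau^2}{8\delta_0^2\tau}\left[\frac{4\delta^2}{\Omega^2}+\frac{\Omega^2}{\delta^2}+5\right]. \tag{22}
$$

The term in $1/\tau$ reproduces that of Eq. (1) up to a factor $\frac12$, which arises because populations decay twice as fast as amplitudes. Exchange, found in Ref. [7] to drop out, does so only for $|J|\tau\ll1$.

The maximum of the current lies at

$$
\Omega^4=\frac{4\delta^2\left[(1+J^2\tau^2)\delta^2+\tau^2(\delta^2-\delta_0^2)^2\right]}{1+J^2\tau^2+4\delta^2\tau^2}. \tag{23}
$$

For $J=0$ this moves from $\Omega^2=2\delta^2$ at fast recombination to $\Omega^2=|\delta^2-\delta_0^2|$ at slow recombination.

## VI. Averaging over the hyperfine fields

One drive must now serve all pairs. Following Ref. [7], we replace $\mathcal T$ in Eq. (2) by its disorder average and set $J=D=0$. We take $\delta_0$ and $\delta$ to be independent Gaussians of variance $\sigma^2$, with means $0$ and $\Delta$. We will use

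$$
F(u)=\left\langle\frac1{1+\delta_0^2/(2\sigma^2u^2)}\right\rangle=\sqrt\pi\,u\,e^{u^2}\operatorname{erfc}u .
$$

This function obeys $F\le\min(1,\sqrt\pi u)$ and $F=\sqrt\pi u+O(u^2)$.

Averaging Eq. (11) gives a floor for every waveform:

$$
\langle\mathcal T_*\rangle=\frac2\Sigma+\frac{3g^2}{2\Sigma\kappa\nu}\,F\!\left(\sqrt{\frac{3\kappa\mu\nu}{8\Sigma\sigma^2}}\right)
\ \simeq\ \frac{3\sqrt{3\pi}}{8\sigma}\sqrt{\frac{\tau_D}\tau}. \tag{24}
$$

Here and below, $\simeq$ means that the ratio tends to 1 as $\tau_D\to\infty$ at fixed $\tau$, $\sigma$, and $\Delta$.

### A. Monochromatic drive

Let $L=\ln(\tau_D/\tau)$. We first simplify Eq. (17). Put $R_0=(h-A)^2+g^2h$. In the domain $A\le\kappa^{-1/4}$, $h\ge\kappa^{1/4}$, the replacements

$$
c_1\to gh,\qquad \eta,y\to h,\qquad U\to2\kappa gh+4AC,\qquad R\to R_0
$$

each have a uniform relative error $O(\kappa^{1/2})$. For $R$, this follows by viewing $\sqrt R$ as the length of the vector $(h-E,\Sigma\sqrt h)$. Consequently, in this domain,

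$$
\begin{gathered}
\mathcal T=\frac2\Sigma+\left[1+O(\kappa^{1/2})\right](\mathcal T_1+\mathcal T_2),\\
\mathcal T_1=\frac14\left(\kappa+\frac{2AC}{gh}\right)^{-1},\qquad
\mathcal T_2=\frac12\left(\kappa+\frac{gAx}{R_0}\right)^{-1}.
\end{gathered} \tag{25}
$$

Pairs with $A>\kappa^{-1/4}$ can be ignored. Their probability is smaller than any power of $\kappa$, and no lifetime exceeds $1/\kappa$.

Set $\Omega=\xi/\sqrt L$, and let $\xi$ tend to a finite positive limit. We use the fact that $t\mapsto(\kappa+1/t)^{-1}$ is increasing and subadditive.

*Average of $\mathcal T_1$.* Split $gh/2AC=gx/2AC+g/2A$. By subadditivity, the second part changes the average by $O(\kappa^{-1/2})$. Hence

$$
\langle\mathcal T_1\rangle=\frac1{4\kappa}\left\langle F\!\left(\frac{\varepsilon}{|\delta|}\right)\right\rangle+O(\kappa^{-1/2}),\qquad \varepsilon=\frac{\Omega\sqrt{\kappa g}}{2\sigma}.
$$

Let $\phi$ be the density of $\delta$. The ranges $|\delta|<\varepsilon$ and $|\delta|>\sigma$ contribute $O(\varepsilon)$ to $\langle F\rangle$. The range between them contributes $2\sqrt\pi\,\phi(0)\,\varepsilon\ln(\sigma/\varepsilon)+O(\varepsilon)$. Since $\ln(\sigma/\varepsilon)\simeq L/2$,

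$$
\langle\mathcal T_1\rangle\simeq\alpha L\Omega\sqrt{\frac{\tau_D}\tau},\qquad \alpha=\frac{e^{-\Delta^2/2\sigma^2}}{8\sqrt2\,\sigma^2}.
$$

A logarithm of this origin, due to pairs with both partners near resonance, was noted in Ref. [4].

*Average of $\mathcal T_2$.* We use $R_0\le h(h+g^2)+A^2$, subadditivity, and $F\le\sqrt\pi u$. This gives

$$
\langle\mathcal T_2\rangle\le\sqrt{\frac{\pi\tau_D}{8\tau}}\ \frac{\left\langle\sqrt{h(1+h\tau^2)}\right\rangle}{\sigma\Omega}+\frac{\sigma^2\tau}{2\Omega^2}.
$$

The last term is only $O(L)$, and $h\to\delta^2$ in the first. For a lower bound, substitute $\delta_0=t\sqrt\kappa/\Omega$. The integrand of $\Omega\sqrt\kappa\,\langle\mathcal T_2\rangle$ over $t$ and $\delta$ then converges pointwise to

$$
\frac{\phi(\delta)}{2\sqrt{2\pi}\,\sigma}\left[1+\frac{gt^2}{\delta^2(\delta^2+g^2)}\right]^{-1},
$$

and Fatou's lemma gives the matching constant. Altogether,

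$$
\langle\mathcal T\rangle\simeq\sqrt{\frac{\tau_D}\tau}\left(\alpha L\Omega+\frac\beta\Omega\right),\qquad
\beta=\sqrt{\frac\pi8}\ \frac{\left\langle|\delta|\sqrt{1+\delta^2\tau^2}\right\rangle}\sigma . \tag{26}
$$

*Other amplitudes.* Since $\mathcal T_1$ grows with $\Omega$, every $\Omega\ge\xi/\sqrt L$ gives

$$
\langle\mathcal T\rangle\ge[1-o(1)]\,\alpha\xi\sqrt{L\tau_D/\tau}.
$$

For $\Omega\le\xi/\sqrt L$, keep only the pairs with $\sigma\le|\delta|\le2\sigma$ and $|\delta_0|\le\sigma$. Equation (25) applies to them, and $R_0\ge g^2\sigma^2$. Their $\mathcal T_2$ then gives

$$
\langle\mathcal T\rangle\ge c\,\xi^{-1}\sqrt{L\tau_D/\tau}
$$

for large $\tau_D$, with $c>0$ independent of $\xi$. The global minimum therefore lies in a fixed compact range of positive $\xi$. Equation (26) holds uniformly there, since it holds along every convergent sequence of $\xi$.

We conclude that **the averaged current is largest at**

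$$
\Omega_{\rm opt}\simeq\sqrt{\frac\beta{\alpha L}},\qquad\text{where}\qquad
\langle\mathcal T\rangle\simeq2\sqrt{\alpha\beta L\,\frac{\tau_D}\tau}. \tag{27}
$$

For $\Delta=0$ and $\sigma\tau\ll1$, $\beta$ tends to $\frac12$, and $\Omega_{\rm opt}$ becomes $2^{5/4}\sigma/\sqrt{\ln(\tau_D/\tau)}$.

This differs from the law $\Omega_{\rm opt}\propto\tau_D^{-1/4}$ of Ref. [7]. There the divergent averages were cut at $\delta,\delta_0\sim1/\tau_D$, which admits lifetimes far longer than $\tau_D$. The estimate $\Omega_{\rm opt}\propto\tau_D^{-1/2}$ in Ref. [6] marks the end of the initial linear growth of the signal, which for $\tau_D\to\infty$ lies well below the maximum.

### B. Broadband drive

The minimum (27) exceeds the floor (24) by a factor that grows as $\sqrt L$. We now show that the floor can nevertheless be reached. The physical idea is the saturation of the resonance invoked in Ref. [2], kept weak enough not to broaden the singlet-triplet transition.

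Let $\Omega_x$ and $\Omega_y$ be independent Gaussian white noises, each with correlator $w$ times a delta function of time. Averaging over the noise replaces the drive in Eq. (3) by

$$
-\frac w2\sum_{i=x,y}[S^i,[S^i,\rho]] .
$$

This term causes transitions $T_0\leftrightarrow T_\pm$ at rate $w$ and damps $\rho_{T_0S}$ at rate $w$. The stationary state is axially symmetric, so it contains only $\rho_{T_0S}$ and the populations $s$, $p_0$, and $p_+=p_-$. Their equations give

$$
j=\frac{2\delta_0^2}{\mu+w}(p_0-s),\qquad (\kappa+3w)(p_+-p_0)=j .
$$

Since $d=p_0-s+\frac23(p_+-p_0)$, the lifetime is $\Theta(k)$ with

$$
\frac1k=\left(1+\frac w\mu\right)\frac1{k_*}+\frac2{3(\kappa+3w)}, \tag{28}
$$

which does not depend on $\delta$.

As a function of $1/k$, $\Theta$ is positive, increasing, and concave, with slope at most $\frac94$. Every pair therefore has

$$
\mathcal T\le(1+w\tau)\,\mathcal T_*+\frac1{2w}.
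$$

Choosing $w=(2\tau\langle\mathcal T_*\rangle)^{-1/2}$, we obtain

$$
\boxed{\;\langle\mathcal T_*\rangle\ \le\ \inf_{\rm drives}\langle\mathcal T\rangle\ \le\ \langle\mathcal T_*\rangle+\sqrt{2\tau\langle\mathcal T_*\rangle}\;} \tag{29}
$$

This holds for all $\tau$ and $\tau_D$ and for any distribution of $\delta_0$ and $\delta$. For the Gaussian ensemble the relative gap is $O(\tau_D^{-1/4})$. Hence Eq. (24), including its coefficient, is the asymptotically exact optimum over all waveforms.

## VII. Discussion

(**1**). The main result is the bound (11), together with its attainment for one pair, Eq. (14), and for an ensemble, Eq. (29). The two conditions in Eq. (13) have simple meanings. At $\Omega^2=2\delta^2$ the three triplet modes share the coupling to $S$ equally, which is the optimum found in Ref. [7]. At $\Omega^2+\delta^2=\delta_0^2$ the rotating-frame fields on the two partners are perpendicular, so all four eigenstates have the same singlet weight.

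(**2**). The bound does not rely on the rotating wave approximation. With equal gyromagnetic ratios $\gamma$ and any uniform field $\mathbf B(t)$, it holds with $a=\gamma|\mathbf b_e-\mathbf b_h|/2$, where $\mathbf b_{e,h}$ are the hyperfine fields. It also holds for unpolarized quantum nuclei with $N_I$ states. In that case $\rho=(sP+nQ/3)/N_I+\rho'$, Eq. (8) becomes $W=jd/N_I$, and Eq. (9) follows with $a^2=\overline{\operatorname{Tr}PHQH}/N_I$.

(**3**). A drive could synchronize the cycles of a junction, so that pairs are born at favorable moments. This does not evade the bound. For Poissonian assembly at a junction with given hyperfine fields, the source in Eq. (3) is $r(t)/4$, with $r=(1-\operatorname{Tr}\rho)/\tau_D$. Then $\overline{r\operatorname{Tr}\rho}\le\bar r\,\overline{\operatorname{Tr}\rho}$. After $\rho$ is divided by $\bar r$, Eq. (6) is unchanged and Eq. (8) becomes $W\le jd$, which is all that Eq. (9) needs. Thus $I=\bar r\le1/(\tau_D+\mathcal T_*)$.

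(**4**). Our results have the following limits.

- Spin-lattice relaxation is not included.
- At finite $\tau_D$ the optimum is bracketed by Eqs. (14) and (29), not determined exactly.
- Uniqueness of the maximum is proved for a single pair. For the ensemble we locate only the global maximum.
- Equation (27) is a leading-logarithm result. For moderate $\tau_D/\tau$ one should average Eq. (17) instead.
- Since $\langle\mathcal T\rangle\ll\tau_D$ at the optimum, the advantage of noise concerns the residual deficit of the current below $1/\tau_D$. White noise here stands for a band much wider than $\sigma$, $|\Delta|$, and $1/\tau$, but narrower than the Zeeman frequency.

## References

[1] E. L. Frankevich *et al.*, "Polaron-pair generation in poly(phenylene vinylenes)," Phys. Rev. B **46**, 9320 (1992).

[2] D. Kaplan, I. Solomon, and N. F. Mott, "Explanation of the large spin-dependent recombination effect in semiconductors," J. Physique Lett. **39**, 51 (1978).

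[3] W. J. Baker *et al.*, "Robust absolute magnetometry with organic thin-film devices," Nat. Commun. **3**, 898 (2012).

[4] R. C. Roundy and M. E. Raikh, "Organic magnetoresistance under resonant ac drive," Phys. Rev. B **88**, 125206 (2013).

[5] D. P. Waters *et al.*, "The spin-Dicke effect in OLED magnetoresistance," Nat. Phys. **11**, 910 (2015).

[6] V. V. Mkhitaryan, D. Danilović, C. Hippola, M. E. Raikh, and J. Shinar, "Comparative analysis of magnetic resonance in the polaron pair recombination and the triplet exciton-polaron quenching models," Phys. Rev. B **97**, 035402 (2018).

[7] M. E. Raikh, "Effect of the resonant ac-drive on the spin-dependent recombination of polaron pairs: Relation to organic magnetoresistance," arXiv:2304.00203.

[8] R. K. Malla and M. E. Raikh, "Spin dynamics and spin-dependent recombination of a polaron pair under a strong ac drive," Phys. Rev. B **96**, 085311 (2017).

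[9] I. V. Koptyug *et al.*, "The influence of the singlet radical pair decay on RYDMR and SNP spectra, and the mean RP lifetime," Chem. Phys. Lett. **175**, 467 (1990).

[10] A. V. Barabanov, O. V. Tretiak, and V. A. L'vov, "Complete theoretical analysis of the Kaplan-Solomon-Mott mechanism of spin-dependent recombination in semiconductors," Phys. Rev. B **54**, 2571 (1996).

[11] F. T. Chowdhury, M. C. J. Denton, D. C. Bonser, and D. R. Kattnig, "Quantum control of radical-pair dynamics beyond time-local optimization," PRX Quantum **5**, 020303 (2024).

[12] U. G. Abdulla, J. H. Rodrigues, and J.-J. Slotine, "Quantum optimal control for coherent spin dynamics of radical pairs via Pontryagin maximum principle," arXiv:2508.01806.

[13] H. Zhang, Z. Kuang, S. Puri, and O. D. Miller, "Conservation-law-based global bounds to quantum optimal control," arXiv:2105.06054.

[14] D. A. Kessler, E. Barkai, and K. Ziegler, "The first detection time of a quantum state under random probing," arXiv:2012.01763; J. Wójcik, "When does stochastic resetting speed up a discrete-time quantum walk?" arXiv:2612.21983.
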